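\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{On spherical designs obtained from $P$-polynomial association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the embedding of any $P$-polynomial association scheme into any eigenspace of dimension at least $3$ has strength at most $5$ as a spherical design. No $Q$-polynomial property is assumed, and the bound is sharp. We also determine the strength of every $P$- and $Q$-polynomial scheme with at least four classes and multiplicity at least $3$: it is at most $3$, except for one family of Hermitian dual polar graphs.
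\end{abstract}

\section{Introduction}
Each nontrivial primitive idempotent of a symmetric association scheme maps the scheme onto a spherical $2$-design in the sense of Delsarte, Goethals and Seidel \cite{DGS}. For a $Q$-polynomial idempotent, Suda \cite{Su} expressed the strength $t$ of this design by the Krein numbers. He deduced that $t\leq8$ if the scheme is also $P$-polynomial and the multiplicity is at least $3$. In 2026, Lansdown, Martin, Munemasa, Suda and Tanaka \cite{LMMST} lowered this bound to $5$ and found the $P$- and $Q$-polynomial schemes with $t=5$. They also proved $t\leq5$ for distance-regular graphs which contain a triangle, are bipartite, or are almost bipartite. Their method is to find a polynomial of small degree which vanishes on the design.

We go further in two directions. In Section~3 we show that $t\leq5$ for every distance-regular graph and every eigenspace of dimension at least $3$ (Theorem~\ref{main1}). In fact a nonzero cubic form vanishes on the design, with the dodecahedron as the only exception. The new ingredient is a cubic form attached to a closed walk. By Munemasa's examples \cite{M}, the bound is attained for every diameter $d\geq3$.

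In Section~4 we return to $P$- and $Q$-polynomial schemes and show that strength $4$ does not occur when $d\geq4$. Together with \cite{LMMST}, this gives the exact strength of all such schemes (Theorem~\ref{main2}): we have $t\leq3$ unless the graph is the Hermitian dual polar graph $[{}^2\!A_{2d-1}(2)]$. Whether strength $4$ occurs for $d=3$ is not decided here.

\section{Preliminaries}
Let $(X,\mathcal R)$ be a $P$-polynomial association scheme with $d$ classes. Let $\Gamma=(X,R_1)$ be its distance-regular graph, with distance $\partial$, valency $k$ and intersection numbers $a_i,b_i,c_i$; see \cite{BCN}. Let $E$ be the primitive idempotent of an eigenvalue $\theta$ with multiplicity $m$. \emph{We always assume $m\geq3$.} This implies $k\geq3$.

There are unit vectors $\hat x$ $(x\in X)$ spanning $\mathbb R^m$ whose Gram matrix is $\frac{|X|}{m}E$. We put $\tilde X=\{\hat x\mid x\in X\}$ and write
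\[
\ip{\hat x}{\hat y}=u_{\partial(x,y)} .
\]
The numbers $u_i$ are the cosines of $\theta$. We have $\sum_{y\sim x}\hat y=\theta\hat x$, so $u_1=\theta/k$. Also $|u_1|<1$, because $m\geq3$. If $d\geq2$, then
\begin{equation}\label{eq:b1}
b_1(u_1-u_2)=(\theta+1)(1-u_1).
\end{equation}

The set $\tilde X$ is a spherical $t$-design if every polynomial of degree at most $t$ has the same mean on $\tilde X$ as on $S^{m-1}$. The strength of $\tilde X$ is the largest such $t$. The following observation is attributed to Bannai in \cite{LMMST}. It follows by taking the mean of $F^2$.

\begin{lemma}\label{vanish}
A polynomial $F$ of degree at most $s$ which vanishes on a spherical $2s$-design vanishes on the whole sphere.
\end{lemma}

We collect the facts on distance-regular graphs that we need.

\begin{lemma}\label{facts}
Let $d\geq3$.
\begin{enumerate}
\item {\upshape\cite[Proposition~4.1.6]{BCN}} If $i+j\leq d$, then $c_i\leq b_j$.
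\item {\upshape\cite[Theorem~4.4.4]{BCN}} If $m<k$, then $\theta$ is the second largest or the smallest eigenvalue.
\item {\upshape\cite[Section~13.2]{G2}} The cosines of the second largest eigenvalue decrease. The cosines of the smallest eigenvalue alternate in sign.
\item {\upshape\cite[Theorem~4.4.11]{BCN}} If $d\geq4$, $c_2\geq2$ and the second largest eigenvalue is $b_1-1$, then $\Gamma$ is a Hamming graph, a Doob graph, a Johnson graph, a halved cube or the Conway--Smith graph.
\end{enumerate}
\end{lemma}

Suppose that the scheme is also $Q$-polynomial with respect to $E_0,E_1=E,\ldots,E_d$, with eigenvalues $\theta_i$ and Krein numbers $a_i^*,b_i^*,c_i^*$. Then the cosines are distinct. By Leonard's theorem \cite[Section~8.1]{BCN} there are real numbers $\beta,\eps$ such that
\begin{equation}\label{eq:rec}
u_{i-1}+u_{i+1}=\beta u_i-\eps\qquad(1\leq i\leq d-1),
\end{equation}
and such that $\theta_{i-1}+\theta_{i+1}-\beta\theta_i$ does not depend on $i$. We use this last property to define $\theta_{-1}$.

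\begin{theorem}\label{known}
Let $(X,\mathcal R)$ be $P$- and $Q$-polynomial with $d\geq4$ and $E=E_1$.
\begin{enumerate}
\item {\upshape\cite[Theorem~3.1]{Su}} $\tilde X$ is a $3$-design if and only if $a_1^*=0$. It is a $4$-design if and only if also $c_2^*=\frac{2m}{m+2}$, and a $5$-design if and only if moreover $a_2^*=0$.
\item {\upshape\cite[Theorem~5.3]{TV}} There are real numbers $r_0,r_1$ such that, for $0\leq i\leq d-1$,
\[
a_i^*(\theta_i-\theta_{i-1})(\theta_i-\theta_{i+1})=-m\eps\,\theta_i^2+r_1\theta_i+r_0 .
\]
\item {\upshape\cite[Theorem~1 and Section~1]{LMMST}} $\tilde X$ is a $5$-design if and only if $(X,\mathcal R)$ is the scheme of $[{}^2\!A_{2d-1}(2)]$ and $E$ belongs to the smallest eigenvalue of that graph.
\end{enumerate}
\end{theorem}

\section{Spherical designs obtained from $P$-polynomial association schemes}
In this section $E$ need not be $Q$-polynomial, and the map $x\mapsto\hat x$ need not be injective. We say that $\tilde X$ \emph{lies on a cubic} if a nonzero homogeneous polynomial of degree $3$ vanishes on it. By Lemma~\ref{vanish}, such a set is not a $6$-design.

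\begin{lemma}\label{walk}
For every closed walk $x_0,x_1,\ldots,x_n=x_0$ in $\Gamma$, the form
\[
F(\omega)=\sum_{j=0}^{n-1}\ip{\hat x_j-\hat x_{j+1}}{\omega}^3
\]
vanishes on $\tilde X$.
\end{lemma}
\begin{proof}
Put $\psi(i)=\sum_{l<i}(u_l-u_{l+1})^3$. Then $(u_i-u_{i'})^3=\psi(i')-\psi(i)$ whenever $|i-i'|\leq1$. Hence for $z\in X$ the $j$-th term of $F(\hat z)$ is $\psi(\partial(z,x_{j+1}))-\psi(\partial(z,x_j))$, and the sum telescopes.
\end{proof}

For a triangle, $F$ is a multiple of the cubic of Terwilliger used in \cite[Section~3]{LMMST}. To decide when $F$ is the zero polynomial, we need an elementary fact.

\begin{lemma}\label{sumfree}
Let $n=2h+1\geq7$. Let $L=-L$ be a nonempty subset of $\mathbb Z_n$ in which $l_1+l_2+l_3=0$ has no solution. Then $|L|\leq h-1$.
\end{lemma}
\begin{proof}
Take $l\in L$. The sets $L$ and $L+l$ are disjoint, and translation by $l$ splits $\mathbb Z_n$ into cycles of odd length. Hence $|L|\leq h$, and equality forces a single cycle. In that case we may assume $l=1$. Then $L$ consists of $h$ integers from $1$ to $2h$, including both ends, no two of them consecutive. So one gap has length $3$ and all others have length $2$. Since $L=-L$, the number $h$ is even and $L=\{1,3,\ldots,h-1,h+2,\ldots,2h\}$. As $h\geq4$, the relation $3+(h-1)=h+2$ gives a contradiction.
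\end{proof}

In the next proof, the bipartite case is taken from \cite[Section~3]{LMMST}. The idea of transporting a linear relation from one geodesic to all others is due to Godsil \cite{G1}.

\begin{lemma}\label{pentagon}
Assume that $\tilde X$ does not lie on a cubic. Then $a_1=0$, $a_2>0$ and $u_2\neq1$. Moreover there is a number $\varphi$ with $\varphi^2=\varphi+1$ such that
\begin{equation}\label{eq:pent}
\hat x_3-\hat x_0=\varphi(\hat x_2-\hat x_1)
\end{equation}
for any four consecutive vertices $x_0,x_1,x_2,x_3$ of any pentagon.
\end{lemma}
\begin{proof}
For a triangle, the form in Lemma~\ref{walk} is $3$ times a product of three nonzero linear forms. Hence $a_1=0$. If $u_2=1$, then the ends of every walk of even length have the same image, and $m\leq2$. So $u_2\neq1$, that is, distinct neighbours of a vertex have distinct images.

Suppose that $\Gamma$ is bipartite, and let $y_1,y_2,y_3$ be neighbours of one vertex. Two of them have the same distance from any given vertex. Thus $\prod_{i<j}\ip{\hat y_i-\hat y_j}{\omega}$ vanishes on $\tilde X$, a contradiction.

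So we can take a shortest odd closed walk $(x_j)_{j\in\mathbb Z_n}$, where $n=2h+1\geq5$. Every such walk is an isometric cycle, and $a_i=0$ for $i<h$. Let $\zeta=e^{2\pi\sqrt{-1}/n}$ and write
\[
\hat x_j=\sum_{l\in\mathbb Z_n}\zeta^{jl}p_l\qquad(p_l\in\mathbb C^m).
\]
The Gram matrix of the $\hat x_j$ is circulant, so the $p_l$ are mutually orthogonal for the Hermitian inner product. The set $L=\{l\neq0\mid p_l\neq0\}$ is nonempty and $L=-L$. The linear forms $\omega_l=\ip{p_l}{\omega}$ $(l\in L)$ are linearly independent, and the form in Lemma~\ref{walk} is
\[
F=n\sum_{\substack{l_1,l_2,l_3\in L\\ l_1+l_2+l_3=0}}(1-\zeta^{l_1})(1-\zeta^{l_2})(1-\zeta^{l_3})\,\omega_{l_1}\omega_{l_2}\omega_{l_3}.
\]
No cancellation is possible in this sum. Since $F=0$, the equation $l_1+l_2+l_3=0$ has no solution in $L$.

Put $r=|L|+1\geq3$ and $\prod_{l\in L\cup\{0\}}(T-\zeta^l)=\sum_{j=0}^r\lambda_jT^j$. The $\lambda_j$ are real, $\lambda_r=1$, and
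\begin{equation}\label{eq:lin}
\sum_{j=0}^r\lambda_j\hat x_j=0 .
\end{equation}

Suppose $h\geq3$. Then $r\leq h$ by Lemma~\ref{sumfree}, so $x_0,\ldots,x_r$ is a geodesic. All geodesics of length $r$ have the same Gram matrix, so they all satisfy (\ref{eq:lin}). Thus the image of the last vertex of such a geodesic is determined by the other vertices, which gives $b_{r-1}=1$.

It follows that $c_{r-1}=k-1\geq2$. So $x_{r-1}$ has a neighbour $y\neq x_{r-2}$ with $\partial(x_0,y)=r-2$. Replacing $x_0,\ldots,x_{r-1}$ by a geodesic through $y$, we get another shortest odd closed walk. Both cycles are isometric, so $y$ and $x_{r-2}$ are both at distance $r$ from $x_{2r-2}$. Their common neighbour $x_{r-1}$ is at distance $r-1$ from $x_{2r-2}$. This contradicts $b_{r-1}=1$.

Hence $h=2$ and $a_2>0$. Since $L\neq\mathbb Z_5\setminus\{0\}$, we have $L=\{l,-l\}$. Now (\ref{eq:lin}) is (\ref{eq:pent}) with $\varphi=1+\zeta^l+\zeta^{-l}$. It holds for all pentagons, as they have the same Gram matrix.
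\end{proof}

\begin{theorem}\label{main1}
Let $\Gamma$ be a distance-regular graph, and let $\tilde X$ be its embedding into the eigenspace of an eigenvalue $\theta$ with multiplicity $m\geq3$. Then $\tilde X$ lies on a cubic, unless $\Gamma$ is the dodecahedron and $\theta=\pm\sqrt5$. In all cases the strength of $\tilde X$ is at most $5$.
\end{theorem}
\begin{proof}
Assume that $\tilde X$ does not lie on a cubic, and take $\varphi$ from Lemma~\ref{pentagon}. Note that $\varphi-1=\varphi^{-1}$.

Let $y,y'$ be distinct neighbours of $x$. Since $a_1=0$ and $a_2>0$, the path $y',x,y$ extends to a pentagon $y',x,y,y'',\ldots$\,. By (\ref{eq:pent}),
\begin{equation}\label{eq:refl}
\hat y''-\hat y=(\hat y'-\hat x)+\varphi^{-1}(\hat y-\hat x).
\end{equation}
Distinct $y'$ give distinct $y''$. So (\ref{eq:refl}) describes all edges at $y$ other than $yx$.

Fix $z\in X$, and call $\ip{\hat z}{\hat y-\hat x}/(1-u_1)$ the height of the arc $(x,y)$. The $k$ arcs leaving a vertex have at most three distinct heights, according as they lead towards $z$, stay at the same distance (height $0$), or lead away from $z$. If we move along an arc of height $\tau$, then in the list of $k$ heights this entry becomes $-\tau$, and by (\ref{eq:refl}) every other entry increases by $\varphi^{-1}\tau$.

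Start at $z$, where all heights are $-1$, and move along arcs of heights $-1,-\varphi,-\varphi^2$ in turn. The lists become
\[
(1,-\varphi,\ldots,-\varphi),\quad
(\varphi,0,-\varphi^2,\ldots,-\varphi^2),\quad
(\varphi^2,0,-\varphi,-\varphi^3,\ldots,-\varphi^3).
\]
If $k\geq4$, the last list has four distinct entries, which is impossible. So $k=3$. Moving on along arcs of heights $-\varphi$ and $-1$, we get the lists $(\varphi,\varphi,-1)$ and $(1,1,1)$.

Each arc that we used has a nonzero height different from that of the arc back, so it leads away from $z$. Therefore the lists show that $c_i=a_i=b_i=1$ for $i=2,3$, that $(c_4,a_4,b_4)=(2,0,1)$, and that $a_5=0$. Since $c_4>b_2$, Lemma~\ref{facts}(1) gives $d=5$. The intersection array is $\{3,2,1,1,1;1,1,1,2,3\}$, so $\Gamma$ is the dodecahedron \cite[Theorem~7.5.1]{BCN}. By (\ref{eq:b1}), $\theta=2\varphi-1=\pm\sqrt5$.

In this case $m=3$. The mean of $\ip{\hat z}{\omega}^6$ on $\tilde X$ is
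\[
\frac1{10}\Bigl(1+3\cdot\frac{125}{729}+\frac{6}{729}\Bigr)=\frac{37}{243},
\]
while its mean on $S^2$ is $\frac17$. So $\tilde X$ is not a $6$-design. In all other cases Lemma~\ref{vanish} applies.
\end{proof}

\section{$P$- and $Q$-polynomial schemes}
Until Theorem~\ref{main2}, we assume that $(X,\mathcal R)$ is $P$- and $Q$-polynomial, that $d\geq4$, that $E=E_1$, and that $\tilde X$ is a $4$-design. Our aim is to show that $\eps=0$ in (\ref{eq:rec}). We write $u,v,w$ for $u_1,u_2,u_3$ and put
\[
e=u^2-v,\qquad V=v+\eps,\qquad W=e+u\eps,\qquad \nu=\frac{m-1}{1+u}.
\]
From (\ref{eq:rec}) we get $\beta u=1+V$ and
\begin{gather}
uw=vV-W,\qquad u(uv-w)=e(1+v)+\eps(u-v),\label{eq:w}\\
w-uu_4=(u-w)V,\qquad 1-u_4=\beta(u-w).\label{eq:u4}
\end{gather}

The first lemma uses the vanishing polynomial of \cite[Section~3]{LMMST}.

\begin{lemma}\label{design}
We have $\nu uW=1+v-(3u-1)(u+\eps)$.
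\end{lemma}
\begin{proof}
Put $P(p,q)=p^2-\beta pq+q^2+\eps(p+q)-W$. Then $P(1,u)=0$, and (\ref{eq:rec}) gives $P(u_i,u_{i+1})=0$ for $0\leq i<d$. Let $x\sim y$, $p=\ip{\hat x}{\omega}$ and $q=\ip{\hat y}{\omega}$. The quartic $(p-q)^2P(p,q)$ vanishes on $\tilde X$, so its mean on the sphere is $0$.

On the sphere, the means of $(p-q)^2$, $(p-q)^2(p+q)^2$ and $(p-q)^4$ are
\[
\frac{2(1-u)}m,\qquad\frac{4(1-u^2)}{m(m+2)},\qquad\frac{12(1-u)^2}{m(m+2)}.
\]
Since $4(p^2-\beta pq+q^2)=(2-\beta)(p+q)^2+(2+\beta)(p-q)^2$, we obtain $(m+2)W=4-2u+\beta(1-2u)$. Using $\beta u=1+v+\eps$, this becomes $(m-1)W=(1+u)(\beta+1-3u-3\eps)$. Now multiply by $u/(1+u)$.
\end{proof}

Since $a_1^*=0$, the function $x\mapsto\ip{\hat x}{\hat z}^2-\frac1m$ is an eigenvector of $\Gamma$ for $\theta_2$. Evaluation at $z$ gives $\theta_2=k(mu^2-1)/(m-1)$. It follows that
\begin{equation}\label{eq:mom}
\sum_{y\sim x}\ip{\hat y}{\omega}^2=k\Bigl(u^2\ip{\hat x}{\omega}^2+\frac{1-u}{\nu}\bigl(1-\ip{\hat x}{\omega}^2\bigr)\Bigr)
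\end{equation}
for $\omega\in\tilde X$, and hence for all $\omega\in S^{m-1}$ by Lemma~\ref{vanish}. For $\partial(x,z)=i$ we use (\ref{eq:mom}) to sum $(\ip{\hat y}{\hat z}-u_i)(\ip{\hat y}{\hat z}-u_{i\pm1})$ over $y\sim x$. This gives
\begin{align}
c_i(u_{i-1}-u_i)(u_{i-1}-u_{i+1})&=\tfrac{k(1-u)}{\nu}\bigl(1-u_i^2-\nu u_i(uu_i-u_{i+1})\bigr),\label{eq:ci}\\
b_i(u_{i+1}-u_i)(u_{i+1}-u_{i-1})&=\tfrac{k(1-u)}{\nu}\bigl(1-u_i^2+\nu u_i(u_{i-1}-uu_i)\bigr)\label{eq:bi}
\end{align}
for $1\leq i<d$. Equation (\ref{eq:bi}) also holds for $i=d$, with $0$ on the left.

Next we study the local graph, that is, the subgraph induced on the neighbours of a vertex. The arguments are of the kind used in \cite{CGS} and in the theory of tight distance-regular graphs \cite{JKT}. Put
\[
b=\frac{1-u}{u-v},\qquad \ell=\frac{a_1}{1+u},\qquad \eta=\ell u=a_1-\ell,\qquad \xi=-1-b,\qquad H=\eta-\xi .
\]

\begin{lemma}\label{local}
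The following hold.
\begin{enumerate}
\item We have $a_1>0$, $m<k$ and $k/\nu=H/b$. The local graphs are strongly regular (possibly disconnected), with restricted eigenvalues $\eta$ and $\xi$.
\item For $0\leq i<d$ there is an integer $g_i$ with $0\leq g_i\leq a_1$ such that
\[
g_i(u_i-u_{i+1})=\ell(uu_i-u_{i+1}),\qquad (a_1-g_i)(u_i-u_{i+1})=\ell(u_i-uu_{i+1}).
\]
\item Let $(k,a_1,\lambda,\mu)$ be the parameters of a local graph. Then $\lambda=\mu+\eta+\xi$, $\mu=g_1=a_1+\eta\xi$ and $c_2\geq\mu+1$. Either $u>0$ and $b>0$, or $u<0$ and $b<-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $x$. The unit vectors $(\hat y-u\hat x)/\sqrt{1-u^2}$ $(y\sim x)$ have sum $0$, and by (\ref{eq:mom}) they form a tight frame in $\hat x^\perp$. Their Gram matrix is
\[
G=I+\alpha B+\alpha'(J-I-B),\qquad\alpha=\frac u{1+u},\quad\alpha'=\frac{-e}{1-u^2},
\]
where $B$ is the adjacency matrix of the local graph. Thus $G$ has rank $m-1$, $GJ=0$, and $G^2=\kappa G$ with $\kappa=k/(m-1)$.

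Suppose $a_1=0$. Then $\alpha'=-1/(k-1)$ and $G$ has rank $k-1$. So $k=m$ and $v=\theta_2/k$. Hence $\theta_i=mu_i$ for $i\leq2$, and then for $i=3$ by Leonard's theorem. The triple $(c_2,a_2,b_2)$ is the unique solution of the three equations
\[
c_2f(u)+a_2f(v)+b_2f(w)=\chi f(v),\qquad (f,\chi)=(1,m),\ (T,mu),\ (mT^2-1,mv).
\]
Let $A_i$ be the distance matrices. As $A_1^2=kI+c_2A_2$, the eigenvalues of $A_0,A_1,A_2$ on $E_j$ are proportional to $f(\theta_j/k)$ for these three polynomials $f$. So their three-term recurrences in $j$ show that $(c_2^*,a_2^*,b_2^*)$ solves the same equations. Then $c_2=2m/(m+2)$, which is not an integer. Therefore $a_1>0$.

We have $\alpha-\alpha'=1/(b(1+u))\neq0$. So, on the vectors with sum $0$, the matrix $B$ acts as the scalar $-(1-\alpha')/(\alpha-\alpha')=\xi$ on the kernel of $G$, and as another scalar on the image of $G$. Applying $B$ to a column of $G$ and reading the diagonal entry, we see that this scalar is $a_1\alpha=\eta$. Hence $\kappa=(\alpha-\alpha')H$, that is, $k/\nu=H/b$. The local graph is neither empty nor complete, so both scalars occur and $k-1>m-1$. This proves (1).

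Let $\partial(x,z)=i$. The function $y\mapsto\ip{\hat y}{\hat z}-uu_i$ on the local graph lies in the image of $G$. Take $y\sim x$ with $\partial(y,z)=i+1$, and let $g_i$ be the number of common neighbours of $x$ and $y$ at distance $i$ from $z$. The other $a_1-g_i$ common neighbours are at distance $i+1$. The eigenvalue equation at $y$ gives the first formula in (2), and the second follows from $a_1=\ell(1+u)$.

Clearly $\mu=g_1$ and $c_2\geq\mu+1$, and the formulas for $\lambda$ and $\mu$ are standard. For $\partial(x,z)=2$, the common neighbours of $x$ and $z$ induce a $\mu$-regular subgraph of the local graph at $x$. If $\mu=a_1$, this subgraph is the whole connected local graph, so $c_2=k$ and $d=2$. Hence $\eta\xi=\mu-a_1<0$. The negative one of $\eta,\xi$ is at most $-1$, and $b\neq0$. This gives the last assertion.
\end{proof}

Put $\rho=\mu/\eta$ and $S=1/u$. From $\mu=\ell-b\eta$ and the definition of $b$ we get
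\begin{equation}\label{eq:par}
S=b+\rho,\qquad v=\frac{1-\rho}{bS},\qquad e=\rho u(u-v)=\frac{\rho u^2(S-1)}b,\qquad a_1=\eta(S+1).
\end{equation}
We also put
\begin{align*}
\Delta&=\nu u^2+3u-1,\\
K&=(b+1)S+H\Bigl(1-\frac\rho b\Bigr)=(b+1)^2+\eta-\frac\mu b+\frac{(b^2-1)\rho}b .
\end{align*}

\begin{lemma}\label{formulas}
We have $K\geq0$ and
\begin{align}
H\nu u\rho&=b(a_1+b+1),\label{eq:nu}\\
H\eps\Delta&=u^2(S-1)K,\label{eq:eps}\\
c_2\,\frac{u(u-w)}{u-v}=c_2(u+v+\rho u+\eps)&=(1+v)(\mu+b+1)-H\nu v\eps.\label{eq:c2}
\end{align}
\end{lemma}
\begin{proof}
Let $\tau$ run over the entries of a row of $G$. Then $\sum\tau=0$, $\sum\tau^2=\kappa$ and $\sum\tau(\tau-\alpha)(\tau-\alpha')=(1-\alpha)(1-\alpha')$. Here $\alpha=\frac1{S+1}$, $\alpha'=\frac{-\rho}{b(S+1)}$ and $\kappa=\frac{HS}{b(S+1)}$. Hence
\[
\sum\tau^3=(1-\alpha)(1-\alpha')+(\alpha+\alpha')\kappa=\frac{SK}{b(S+1)^2}.
\]
The entrywise cube of $G$ is positive semidefinite and $S/b>0$, so $K\geq0$.

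Equation (\ref{eq:ci}) for $i=1$ reads
\begin{equation}\label{eq:c1}
H\nu ue=H(1-u^2)-b(1-v),
\end{equation}
where $b(1-v)=(b+1)(1-u)=u^2(S-1)(b+1)S$. Division by $u^2(S-1)$ gives (\ref{eq:nu}). Lemma~\ref{design} says that $\eps\Delta=1+v+u-3u^2-\nu ue$. So by (\ref{eq:c1}) we have $H\eps\Delta=H(u-u^2-e)+b(1-v)$, which is (\ref{eq:eps}).

By (\ref{eq:ci}) for $i=2$ and (\ref{eq:w}),
\[
c_2(u-w)=(1+v)H\Bigl(1-v-\frac{\nu ve}u\Bigr)-H\nu v\eps\,\frac{u-v}u .
\]
By (\ref{eq:c1}) and (\ref{eq:par}),
\[
H\Bigl(1-v-\frac{\nu ve}u\Bigr)=\frac{\eta e+(b+1)\bigl(e+v(1-u)\bigr)}{u^2}=(\mu+b+1)\frac{u-v}u .
\]
Finally, $u(u-w)=(u-v)(u+v+\eps)+e$ by (\ref{eq:w}). This proves (\ref{eq:c2}).
\end{proof}

The numbers $\eta$ and $b$ are integers unless the local graph is a conference graph \cite[Theorem~1.3.1]{BCN}. In that case $\eta=b$ and $\mu=b(b+1)$, so $\rho=b+1$.

\begin{proposition}\label{positive}
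If $u>0$, then $\eps=0$.
\end{proposition}
\begin{proof}
Since $\eta>0$ and $\xi<-1$, the local graph is not a union of cliques. So $\mu\geq1$ and $e>0$. By Lemma~\ref{facts}, $\theta$ is the second largest eigenvalue and the cosines decrease.

The closed neighbourhoods of two vertices at distance $4$ are disjoint and have no edge between them. By interlacing, $\theta$ is at least the positive root of $T^2-a_1T-k$. Hence $v=(\theta^2-a_1\theta-k)/(kb_1)\geq0$, that is, $0<\rho\leq1$. In particular $\eta$ and $b$ are positive integers.

Suppose $b=1$. Then $\theta=b_1-1$ by (\ref{eq:b1}), and Lemma~\ref{facts}(4) applies. The Conway--Smith graph has cosines $1,\frac12,0,-\frac14,-\frac12$, which violate (\ref{eq:rec}). For the other graphs the cosines form an arithmetic progression, so $\eps=0$.

Now suppose $b\geq2$. We derive a contradiction. Since
\[
b(a_1+b+1)-HS=\eta\bigl((b-1)S+b\bigr)-(b+1)\rho>0,
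\]
equation (\ref{eq:nu}) gives $\nu u^2>1$. So $\Delta>0$. Also $K>0$, and thus $\eps>0$ by (\ref{eq:eps}).

\medskip
\emph{Case 1: $w<0$.} Put $U=-u_4=V+\beta|w|$, so that $0<V<U\leq1$. By (\ref{eq:w}) we have $W=vV+u|w|$. Hence $u^2U=u^2V+(1+V)u|w|\geq W>e$, and so
\[
v>u^2(1-U).
\]

We claim that $Z=\nu uW$ satisfies $ZV\geq v$. If $u\leq\frac13$, then $Z\geq1$ by Lemma~\ref{design}. Otherwise $b=2$, $u<\frac12$ and $3u-1=2v$. Then $Z=1+v(1-2u-2\eps)\geq1-2v\eps$, and $ZV\geq v+\eps(1-2vV)\geq v$.

We also have $U(u+|w|)\geq uV+(1+U)|w|$. Therefore
\[
\nu W\cdot VU(u+|w|)\geq vV+\frac vu(1+U)|w|>vV+u|w|(1-U^2)\geq W(1-U^2).
\]
By (\ref{eq:u4}), this says that the right side of (\ref{eq:bi}) is negative for $i=4$. The left side is nonnegative, a contradiction.

\medskip
\emph{Case 2: $w\geq0$.} By (\ref{eq:w}) we have $u^2v>e(1+v)$. With (\ref{eq:par}) this gives
\begin{align*}
\frac{1-\rho}\rho>S(S-1)(1+v)&\geq b^2-b+(2b-1)\rho+\frac{(1-\rho)(b-1)}b\\
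&=b^2-b+1+\frac{\rho(2b^2-2b+1)-1}b .
\end{align*}
This fails for $\rho\geq1/(b^2-b+2)$. Hence
\begin{equation}\label{eq:eta}
\eta>(b^2-b+2)\mu .
\end{equation}

Put $\Lambda=\nu u^2/\Delta$, so that $H\nu\eps=(S-1)\Lambda K$. From (\ref{eq:c2}), $c_2\geq\mu+1$ and $\eps>0$ we get $H\nu v\eps<(\mu+1)(b-1)u+b(1+v)$. Multiplying by $bS$, we find
\begin{equation}\label{eq:key}
(1-\rho)(S-1)\Lambda K<b(b-1)(\mu+\rho)+b^2(b+1).
\end{equation}
Here $K>(b+1)^2+\eta-\mu/b$, and $\Lambda>1$ if $b\geq3$.

Let $b\geq4$. By (\ref{eq:eta}), the left side of (\ref{eq:key}) exceeds
\[
\tfrac{13}{14}(b-1)\bigl((b+1)^2+(b^2-b+1)\mu\bigr),
\]
and the right side is less than $b(b-1)\mu+b^2(b+1)+1$. The first bound minus the second increases with $\mu$. For $\mu=1$ it equals $(12b^3-41b^2+27b-40)/14>0$, a contradiction.

Let $b=3$. Then $\rho<\frac18$. The left side exceeds $\frac{119}{64}(16+\frac{23}3\mu)>29.75+14\mu$, and the right side is less than $36.75+6\mu$. This is again a contradiction.

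Let $b=2$. Then $\rho<\frac14$, $\eta\geq4\mu+1$ and $a_1=3\eta+\mu$. By (\ref{eq:nu}),
\[
\frac1\Lambda=1+\frac{\rho(1-\rho)(\eta+3)}{2(a_1+3)}<1+\frac3{16}\cdot\frac29=\frac{25}{24}.
\]
So (\ref{eq:key}) gives $\frac9{10}(9+\eta-\frac\mu2)<2\mu+\frac{25}2$, that is, $18\eta<49\mu+88$. Thus $(\mu,\eta)$ is one of
\[
(1,5),\ (1,6),\ (1,7),\ (2,9),\ (2,10),\ (3,13).
\]
By (\ref{eq:nu}) we have $m-1=2a_1(a_1+3)/(\mu(\eta+3))$, which is an integer only for $(1,5)$ and $(1,7)$. The local graph then has parameters $(209,16,3,1)$ or $(375,22,5,1)$. As $\mu=1$, its edges are partitioned into cliques of size $\lambda+2$. So $(\lambda+1)(\lambda+2)$ divides $ka_1$, which is false in both cases.
\end{proof}

\begin{proposition}\label{negative}
If $u<0$, then $\eps=0$.
\end{proposition}
\begin{proof}
Suppose $\eps\neq0$. By Lemma~\ref{facts} the cosines alternate in sign. Put
\[
p=-u,\qquad s=-b,\qquad h=-\eta,\qquad q=-\rho=\mu/h,\qquad \sigma=-S=s+q .
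\]
Then $v=(1+q)/(s\sigma)$, $e\leq0$ and $H<0$. We have $\beta=(1-u+v-w)/(u-v)<0$ and $u_4<1$. So (\ref{eq:u4}) gives $u-w<0$, that is, $|w|<p$. By Lemma~\ref{local}(2) and (\ref{eq:u4}),
\begin{equation}\label{eq:g3}
(a_1-g_3)(w-u_4)=\ell(u-w)V .
\end{equation}
In particular $V\geq0$.

\medskip
\emph{Case 1: $\mu=0$.} The local graph is a union of cliques, so $\eta=-1$, $s=\ell=a_1+1$, $v=1/s^2$, $e=0$ and $H=-s$. Put $j=s-g_2$. Lemma~\ref{local}(2) gives
\[
w=-\frac{s+1-j}{s^2j},\qquad \beta=-s-\frac1j,\qquad \eps=\frac{s-j}{s^2j}.
\]
Since $|w|<p$ and $\eps\neq0$, we have $2\leq j\leq s-1$. By Lemma~\ref{design}, $\nu v\eps=1+v+(1+3p)(\eps-p)$. Substituting this in (\ref{eq:c2}), we get
\[
c_2(j-1)=4j-s-3+\frac{2j}s .
\]
Hence $s=2j\geq4$. Then $V=2/s^2$, $w=-(s+2)/s^3$ and $u_4=(s^3+2s+4)/s^4$. Now (\ref{eq:g3}) gives $a_1-g_3=2(s-2)/(s^2+4)$, which is not an integer.

\medskip
In the remaining cases $\mu\geq1$. By (\ref{eq:w}) and $V\geq0$,
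\[
p^2>p|w|=vV-e+p(V-v)\geq v-p^2-pv .
\]
This means $(1+q)(\sigma-1)<2s$, that is, $q<1$. A conference graph has $q=s-1$ and $\mu=s(s-1)$, so only the pentagon could occur. But the only connected locally pentagon graph is the icosahedron \cite[Proposition~1.1.4]{BCN}, which has $d=3$. So $s\geq2$ and $h$ are integers. From $\lambda\geq0$ we obtain
\begin{equation}\label{eq:h}
\mu<h\leq\mu+s-1,\qquad\text{and hence}\qquad \frac1s\leq q<1 .
\end{equation}

\emph{Case 2: $\mu\geq1$ and $\eps>0$.} The left side of (\ref{eq:c2}) is negative. Therefore
\begin{equation}\label{eq:neg}
0<|H|\nu v\eps<(1+v)(s-1-\mu),
\end{equation}
so $\mu\leq s-2$ and $s\geq3$. By (\ref{eq:h}),
\[
K=(s-1)^2-h+sq+\frac{\mu-q}s\geq(s-1)(s-2)-(\mu-1)\geq(s-1)(s-1-\mu)>0 .
\]
Then (\ref{eq:eps}) shows that $\Delta>0$. Since $\Delta<\nu u^2$, it also shows that $|H|\nu\eps>(\sigma+1)K$. So (\ref{eq:neg}) yields $v(\sigma+1)(s-1)<1+v$, that is,
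\[
(1+q)(s+1+q)(s-1)<s^2+1+(s+1)q .
\]
This implies $q(s^2-3)<2$, contrary to $q\geq1/s$ and $s\geq3$.

\medskip
\emph{Case 3: $\mu\geq1$ and $\eps<0$.} Since $K\geq0$, equation (\ref{eq:eps}) gives $\Delta\leq0$, that is, $\nu p^2\leq1+3p$. Since $g_2\geq0$, we have $uv-w\geq0$. So by (\ref{eq:w}),
\[
0\geq u(uv-w)=W+v(e-\eps)>(1+v)W,
\]
and $W<0$. Lemma~\ref{design} now gives
\[
1+v+(1+3p)(\eps-p)=\nu p|W|\leq(1+3p)\Bigl(\frac vp-p+\eps\Bigr).
\]
Thus $p\leq v(1+2p)$, that is, $s\sigma\leq(1+q)(\sigma+2)$. For $s\geq4$ this contradicts $q<1$. For $s=3$ it reads $(q-1)(q+4)\geq0$, which is false as well.

So $s=2$, and $h=\mu+1$ by (\ref{eq:h}). Then $K=\mu(2-\mu)/(2\mu+2)$, whence $\mu\leq2$. If $\mu=2$, then $K=0$, and $\Delta=-1$ by (\ref{eq:nu}). So (\ref{eq:eps}) gives $\eps=0$, a contradiction. If $\mu=1$, then $p=\frac25$, $v=\frac3{10}$, $H=-3$, $K=\frac14$ and $\Delta=-\frac{17}{15}$. So $\eps=-\frac7{170}$, and (\ref{eq:w}) gives
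\[
p|w|=\frac{23}{100}-\frac{49}{1700}>p^2 .
\]
This contradicts $|w|<p$.
\end{proof}

\begin{theorem}\label{main2}
Let $(X,\mathcal R)$ be a $P$- and $Q$-polynomial scheme with $d\geq4$ classes, and let $\tilde X$ be its embedding by a $Q$-polynomial idempotent $E_1$ of rank $m\geq3$. If $(X,\mathcal R)$ is the scheme of $[{}^2\!A_{2d-1}(2)]$ and $E_1$ belongs to the smallest eigenvalue of that graph, then $\tilde X$ has strength $5$. In every other case, $\tilde X$ has strength $3$ if $a_1^*=0$, and strength $2$ if $a_1^*\neq0$.
\end{theorem}
\begin{proof}
Assume that $\tilde X$ is a $4$-design. By Lemma~\ref{local}(3) and Propositions~\ref{positive} and~\ref{negative}, we have $\eps=0$. As $a_0^*=a_1^*=0$, Theorem~\ref{known}(2) gives $r_0=r_1=0$, and then $a_2^*=0$. So $\tilde X$ is a $5$-design by Theorem~\ref{known}(1). The assertion now follows from Theorem~\ref{known}(1), (3) and Theorem~\ref{main1}.
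\end{proof}

\begin{remark}
(1) Without the $Q$-polynomial property there are further $4$-designs. The dodecahedron has strength $5$. The graph with intersection array $\{8,6,1;1,3,8\}$ and $\theta=-4$ gives the tight $4$-design of $27$ points in $S^5$. We have not classified the distance-regular graphs which attain the bound in Theorem~\ref{main1}.

(2) For $d=2$, strength $4$ occurs, for example for the Schl\"afli graph. For $d=3$, the $P$- and $Q$-polynomial schemes of strength $5$ are described in \cite{LMMST}. We do not know whether one of strength exactly $4$ exists; the proof above uses $u_4$ in an essential way.

(3) Our arguments need the $P$-polynomial property. They give no bound for schemes which are only $Q$-polynomial, where the minimal vectors of the Leech lattice have strength $11$.
\end{remark}

\end{document}
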